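\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainagain}{Theorem \ref{main}}
\newtheorem*{threeagain}{Theorem \ref{three}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}

\begin{document}

\title{Stable branched covers of the 4-sphere with three and four sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iori and Piergallini proved that every closed oriented 4-manifold is a simple 5-fold cover of $S^4$ branched over an embedded surface, and they asked whether the fifth sheet is needed. We settle the stable form of their question: after connected sum with enough copies of $\CP$ and $\CPb$, four sheets always suffice. The number four is optimal. We also determine when three sheets suffice stably, and we show that they do whenever the first homology group can be generated by three elements. Tubing and crosscap summation of the branch surface reduce both problems to the realization of a single homology class.
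\end{abstract}

\maketitle

\section{Introduction}

A branched cover $M\to S^4$ is \emph{simple} if every meridian of its branch set acts on the sheets as a transposition. A \emph{singular surface} in $S^4$ is a compact polyhedron that is a locally flat surface away from finitely many points, at each of which it is the cone on a link. A singular point is a \emph{node} if its link is the Hopf link. A surface without singular points is \emph{embedded}. Surfaces need not be connected or orientable.

Let $M$ be a closed, connected, oriented, smooth 4-manifold. The problem of presenting $M$ as a cover of $S^4$ with few sheets and a nonsingular branch set goes back to Montesinos~\cite{Mon}. Piergallini proved that $M$ is a simple 4-fold cover branched over a surface with nodes~\cite{P}. Iori and Piergallini removed the nodes by adding a fifth sheet, and they asked whether that sheet is needed~\cite{IP}. The same two thresholds appear in the later work of Piergallini and Zuddas~\cite{PZ}. In the other direction, Berstein and Edmonds showed that the degree is at least the rational cup length of $M$, so that the 4-torus requires four sheets~\cite{BE}.

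In this paper, we solve the stable version of the problem. Write
\[ M_{m,n}=M\,\#\,m\CP\,\#\,n\CPb, \]
and say that $M$ has a property \emph{stably} if $M_{m,n}$ has it for all sufficiently large $m$ and $n$.

\begin{theorem}\label{main}
Every closed, connected, oriented, smooth 4-manifold is stably a simple 4-fold cover of $S^4$ branched over an embedded surface.
\end{theorem}

Stabilization does not lower cup length, so four cannot be replaced by three. We emphasize that the theorem is a stable one: we do not claim that the summands can be omitted, and we give no bound on their number.

The method comes from work of Meier, Thompson, and Zupan~\cite{MTZ}. They realize an abstract Tait-colored cubic graph by a bridge trisected surface, changing the topology of the surface with two local moves, tubing and crosscap summation. We apply these moves to a branch surface. Tubing lifts to surgery on a loop that we can prescribe, and crosscap summation lifts to connected sum with $\CP$ or $\CPb$. Together with a theorem of Kreck, this reduces the problem to realizing the class $c_*[M]\in H_4(\pi)$, where $\pi=\pi_1(M)$ and $c\colon M\to B\pi$ is the classifying map.

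To realize that class, we start with Piergallini's cover and assign to each node a \emph{type} in $H_1(M;\F_2)$. Two nodes of the same type can be tubed away. We prove that the types occurring an odd number of times form a mod 2 sum of 5-dimensional affine subspaces. We then construct a surface with 32 nodes that corrects one such subspace without changing the homology class.

\begin{corollary}\label{classes}
Let $Y$ be a path-connected space, let $z\in H_4(Y;\Z)$, and let $s\in\Z$. Then $z$ is represented by a map from a 4-manifold of signature $s$ that is a simple 4-fold cover of $S^4$ branched over an embedded surface.
\end{corollary}

\begin{proof}
By Thom's theorem~\cite{Thom}, $z$ is represented by a closed oriented 4-manifold $M$, which we may take to be connected. Choose large $m$ and $n$ with $\sigma(M_{m,n})=s$, and compose with the collapse $M_{m,n}\to M$.
\end{proof}

The same reduction applies to covers with three sheets. Montesinos's work shows that doubles of 2-handlebodies are such covers~\cite{Mon}, which with Kreck's theorem handles the case $c_*[M]=0$ stably. Blair, Cahn, Kjuchukova, and Meier showed that manifolds built without 1-handles are 3-fold covers with one singular point~\cite{BCKM}. We give a criterion for all fundamental groups. Let $\SP^n$ denote the $n$-th symmetric product, and let
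\[ \Phi\colon \pi_4(\SP^3B\pi)\to\pi_4(\SP^\infty B\pi)\cong H_4(\pi) \]
be given by inclusion and the Dold--Thom isomorphism.

\begin{theorem}\label{three}
The manifold $M$ is stably a 3-fold branched cover of $S^4$ if and only if $c_*[M]$ lies in the image of $\Phi$. This holds whenever $H_1(M;\Z)$ can be generated by three elements. When it holds, the covers can be chosen simple and branched over singular surfaces, which can be chosen embedded if $H_1(M;\F_3)=0$.
\end{theorem}

In particular, every 4-manifold with perfect fundamental group is stably a simple 3-fold cover branched over an embedded surface. The hypothesis on $H_1$ cannot be relaxed to four generators, as the 4-torus $T$ shows. It cannot be replaced by a bound on $b_1$ either, as we will see from manifolds $T_p$ obtained from $T$ by surgery.

\begin{question}
Suppose that $H_1(M;\Z)$ is torsion-free and that every product of four classes in $H^1(M;\Z)$ vanishes. Is $M$ stably a 3-fold branched cover of $S^4$?
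\end{question}

Section~\ref{prelim} introduces labeled surfaces, which record a branched cover together with a map to $B\pi$. Section~\ref{ops} describes four operations on them. We prove Theorem~\ref{main} in Section~\ref{mainproof} and Theorem~\ref{three} in Section~\ref{threeproof}, and we return to $T$ and $T_p$ in Section~\ref{examples}.

\section{Preliminaries}\label{prelim}

We work in the PL category, which is equivalent to the smooth category in dimension four. Branched covers are completions of ordinary covers in the sense of Fox~\cite{Fox}, and they are oriented by the base. They may be disconnected during our constructions. Throughout, $\pi$ is a finitely presented group, $H=H_1(\pi;\Z)$, and $d\in\{3,4\}$.

\subsection{Two known theorems}

\begin{theorem}[Piergallini {\cite[Theorem B]{P}}]\label{pier}
Every closed, connected, oriented 4-manifold is a simple 4-fold cover of $S^4$ branched over a surface whose singular points are nodes.
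\end{theorem}

The two transpositions at a node are disjoint, since they commute and the total space is a manifold.

\begin{theorem}[Kreck {\cite{Kr}; see \cite[Section 2]{KPT}}]\label{kreck}
Let $M$ and $M'$ be closed, connected, oriented 4-manifolds with maps $c$ and $c'$ to $B\pi$ that induce isomorphisms of fundamental groups. If $c_*[M]=c'_*[M']$, then there is an orientation-preserving diffeomorphism $M_{m,n}\cong M'_{m',n'}$ for some $m,n,m',n'$.
\end{theorem}

\subsection{Labeled surfaces}

Let $W=\pi\wr S_d$ be the group of $d\times d$ monomial matrices with entries in $\pi$. It contains $S_d$ as the permutation matrices. It acts on $\{1,\dots,d\}\times\pi$, commuting with the right action of $\pi$. Adding the homology classes of the entries defines a homomorphism $\det\colon W\to H$, whose kernel we call $G$.

For $i\ne j$ and $g\in\pi$, the \emph{reflection} $r_{ij}(g)$ has $g$ in position $(i,j)$, $g^{-1}$ in position $(j,i)$, and $1$ in position $(k,k)$ for $k\neq i,j$. The reflections are the conjugates of $(12)$ in $W$. For distinct $i,j,k$, we have
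\begin{align}
r_{ij}(g)\,r_{jk}(h)\,r_{ij}(g)&=r_{ik}(gh),\label{conj}\\
r_{12}(g)\,r_{12}(h)&=\diag(gh^{-1},g^{-1}h,1,\dots,1).\label{prod}
\end{align}

The reflections generate $G$. Indeed, they generate $S_d$ and the matrices $\diag(g,g^{-1},1,\dots)$, and these reduce any element of $G$ to $\diag(x,1,\dots,1)$ with $x\in[\pi,\pi]$. Finally, $\diag([g,h],1,\dots,1)$ is the commutator of $\diag(g,g^{-1},1,\dots)$ and $\diag(h,1,h^{-1},\dots)$.

A \emph{labeled surface} of degree $d$ is a singular surface $F$ with a homomorphism $\rho\colon\pi_1(S^4\setminus F)\to W$ such that
\begin{enumerate}
\item every meridian is sent to a reflection, called its \emph{label};
\item at each singular point, the image of the local fundamental group is conjugate in $W$ to a subgroup of $S_d$; and
\item the simple branched cover $M_\rho\to S^4$ defined by $W\to S_d$ has a manifold as its total space.
\end{enumerate}
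Here a meridian is a small linking circle joined to the basepoint by any path, called its \emph{tail}. Meridians generate, so $\rho$ takes values in $G$.

The action on $\{1,\dots,d\}\times\pi$ defines a principal $\pi$-bundle over the part of $M_\rho$ above $S^4\setminus F$. By (1) and (2), this bundle is trivial near each point above $F$, so it extends over $M_\rho$. Let $f_\rho\colon M_\rho\to B\pi$ classify it. The \emph{class} of $(F,\rho)$ is
\[ [F,\rho]=(f_\rho)_*[M_\rho]\in H_4(\pi). \]
Conversely, a simple cover branched over a singular surface, together with a map from its total space to $B\pi$, determines a labeled surface. Conditions (1) and (2) hold because the preimage of a small ball has contractible components. Conjugating $\rho$ in $W$ changes neither the cover nor the bundle.

\begin{lemma}\label{replace}
Suppose that two labeled surfaces agree outside the interior of a 4-ball $B$ whose boundary contains the basepoint. If their restrictions to $B$ take values in the same conjugate of $S_d$, then they have the same class.
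\end{lemma}

\begin{proof}
The hypothesis trivializes both $\pi$-bundles above $B$, and the two trivializations agree above $\pd B$. We may therefore choose classifying maps that are constant above $B$ and agree elsewhere. Both classes are then the image in $H_4(B\pi,\mathrm{pt})$ of the relative fundamental class of the common part.
\end{proof}

\subsection{Full labelings}

We call $\rho$ \emph{full} if its image acts transitively on $\{1,\dots,d\}\times\pi$. Equivalently, $M_\rho$ is connected and $f_\rho$ is surjective on fundamental groups.

\begin{lemma}\label{full}
If $\rho$ is full, then every reflection is the label of a meridian. In particular, the image of $\rho$ is $G$.
\end{lemma}

\begin{proof}
Let $\pi_{ij}$ be the set of $g$ for which $r_{ij}(g)$ is a label. Then $\pi_{ji}=\pi_{ij}^{-1}$. Since conjugates of meridians are meridians, \eqref{conj} gives $\pi_{ij}\pi_{jk}\subset\pi_{ik}$ for distinct $i,j,k$. The cover is connected, so each $\pi_{ij}$ is nonempty.

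Conjugate $\rho$ by a diagonal matrix so that $1\in\pi_{1j}$ for all $j>1$. Then every $\pi_{ij}$ contains $1$. As $d\ge3$, the inclusions above show that all the sets $\pi_{ij}$ are equal to a single subgroup $\pi'$. The image of $\rho$ lies in $\pi'\wr S_d$, so transitivity forces $\pi'=\pi$.
\end{proof}

\section{Operations on labeled surfaces}\label{ops}

We describe split union, crosscap summation, tubing, and node cancellation. The second and third are the moves of~\cite{MTZ}, of which we need only the effect on the underlying surface. Whenever tails are used to guide an operation, we take them to be embedded and disjoint away from the basepoint, as general position allows.

\subsection{Split union}

Place two labeled surfaces in disjoint balls. The group of their union is the free product of their groups, so the union is labeled. Its cover is obtained by removing $d$ balls from each of the two covers and identifying the boundary spheres. Thus the class is additive under split union. If either labeling is full, then so is the union.

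An unknotted sphere labeled by any reflection has class zero, because its cover is a union of 4-spheres. We can make any labeling full, without changing its class, by adding such spheres with labels $r_{1j}(1)$ and $r_{12}(g)$, where $g$ runs over a finite generating set of $\pi$.

\subsection{Crosscap summation}

Inside a small ball about a nonsingular point of $F$, form the connected sum of $F$ with one of the two unknotted projective planes. The local label has order two, so it extends over the new summand. The double branched covers of the two unknotted projective planes are $\CP$ and $\CPb$~\cite{Mas}. Hence this operation replaces a connected $M_\rho$ with $M_\rho\#\CP$ or $M_\rho\#\CPb$, as we choose. For 3-fold covers, this observation appears in~\cite{BCKM}.

\subsection{Tubing}

Suppose that two meridians have the same label $r$. Their tails form an arc with endpoints on $F$, and a regular neighborhood $B$ of this arc meets $F$ in two trivial disks. Replace the disks with a standard annulus; this is a 1-handle addition in the sense of~\cite{HK}. Label the annulus $r$. By Lemma~\ref{replace}, the class does not change.

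\begin{lemma}\label{tube}
If $\rho$ is full, then after finitely many tubings, $f_\rho$ induces an isomorphism of fundamental groups.
\end{lemma}

\begin{proof}
Let $\pi'=\pi_1(M_\rho)$, and let $k$ lie in the kernel of $\pi'\to\pi$. The universal cover of $M_\rho$ determines a full labeling $\rho'$ with values in $\pi'\wr S_d$, which we may take to lift $\rho$. By Lemma~\ref{full}, there are meridians with $\rho'$-labels $r_{12}(k)$ and $r_{12}(1)$. Their $\rho$-labels agree, so we may tube along their tails.

Before tubing, the preimage of $B$ consists of $d-2$ balls and the double cover of $B$ branched over two trivial disks, which is $S^1\times B^3$. By \eqref{prod}, the core of this $S^1\times B^3$ represents the conjugacy class of $k^{\pm1}$. Tubing replaces it with the double cover branched over the annulus, which is $D^2\times S^2$. So the new fundamental group is $\pi'/\langle\langle k\rangle\rangle$, with the induced map to $\pi$. Since $\pi$ is finitely presented, finitely many such steps kill the kernel.
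\end{proof}

These three operations give the reduction promised in the introduction.

\begin{proposition}\label{reduce}
Let $\pi=\pi_1(M)$, and suppose that $c_*[M]$ is the class of a labeled surface $(F,\rho)$ of degree $d$. Then $M$ is stably a simple $d$-fold cover of $S^4$, branched over a surface with the same singular points as $F$.
\end{proposition}

\begin{proof}
Make $\rho$ full by adding unknotted spheres, and apply Lemma~\ref{tube}. Theorem~\ref{kreck} then gives $M_{m,n}\cong(M_\rho)_{m',n'}$ for some $m,n,m',n'$. For all $i,j\geq0$, crosscap summations realize $(M_\rho)_{m'+i,n'+j}\cong M_{m+i,n+j}$. None of these operations affects the singular points.
\end{proof}

\subsection{Node cancellation}

A labeled surface is \emph{nodal} if it has degree four and all of its singular points are nodes. Let $A=H/2H$. Choose a tail to a node $y$. The two local meridians then have labels $r_{ij}(g)$ and $r_{kl}(h)$ with $\{i,j,k,l\}=\{1,2,3,4\}$. We define the \emph{type} of $y$ to be
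\[ \eps(y)=[g]+[h]\in A. \]
Conjugating both labels by $w\in W$ adds $\det w$ to this sum, as one checks for diagonal matrices and permutation matrices. Since $\rho$ takes values in $G$, the type does not depend on the tail.

Iori and Piergallini also remove nodes in pairs~\cite{IP}, using their fifth sheet to preserve the covering manifold. We need only preserve the class.

\begin{lemma}\label{cancel}
Suppose that a full nodal surface has two nodes of the same type. Then they can be removed, leaving a full nodal surface with the same class whose other nodes keep their types.
\end{lemma}

\begin{proof}
Choose tails, and let $(r,r')$ and $(s,s')$ be the pairs of labels. Both pairs are conjugate in $W$ to $((12),(34))$, so some $w\in W$ conjugates the first to the second. The types agree, so $\det w\in 2H$. The matrices $\diag(g,g,1,1)$ commute with $(12)$ and $(34)$, and hence the centralizer of $(r,r')$ has elements of every determinant in $2H$. We may therefore choose $w\in G$. By Lemma~\ref{full}, we can now change one tail so that both nodes have labels $(r,r')$.

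Let $B$ be a regular neighborhood of the two nodes and their tails. The link $F\cap\pd B$ is a split union of two Hopf links, each labeled $(r,r')$. An unoriented Hopf link $L\subset B^3$ is isotopic to its mirror image, with components matched as we please. So $F\cap\pd B$ bounds a copy of the two disjoint annuli $L\times I\subset B^3\times I$, each joining components with equal labels. Since $r$ and $r'$ are commuting involutions, the labeling extends over these annuli.

Replace $F\cap B$ with the annuli. Both labelings of $B$ take values in $\langle r,r'\rangle$, so Lemma~\ref{replace} applies. They also have the same image as their common restriction to $\pd B$, so the image of $\rho$ is still $G$. The other nodes can be reached by tails outside $B$, and their types do not change.
\end{proof}

\section{Proof of the main theorem}\label{mainproof}

We need two propositions about types. The first restricts the collections of types that can occur. Its proof uses the cover by pairs of sheets, which is familiar from Recillas's construction for curves~\cite{Rec}.

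We will also use the transfer $q_*$ of a branched cover $q$~\cite{Sm}. Triangulate so that $q$ is simplicial, and pull back an ordering of the vertices from the base. The transfer of a cochain is obtained by summing its values over the lifts of each simplex, counted with multiplicity. It satisfies $q_*(u\cdot q^*v)=q_*u\cdot v$, and it preserves evaluation on fundamental classes.

\begin{proposition}\label{parity}
For every nodal surface $(F,\rho)$ and all affine functions $\ell_1,\dots,\ell_4\colon A\to\F_2$,
\[ \sum_{\text{nodes }y}\ \prod_{i=1}^4\ell_i(\eps(y))=0. \]
\end{proposition}

\begin{proof}
Reducing entries to $A$ sends $G$ to the finite group $\Gamma\subset A\wr S_4$ of matrices whose entries $t_1,\dots,t_4$, listed by row, have sum zero. Let $X\to S^4$ be the completion of the associated principal $\Gamma$-cover. It is a closed manifold. A point stabilizer is trivial, or is generated by one reflection, or is generated by the two reflections at a node. These groups act locally by changes of sign on the coordinates of $\mathbb C^2$, so we may regard $X$ and the action as smooth.

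Let $\Gamma_1\subset\Gamma$ be the subgroup preserving the partition $\{1,2\}\sqcup\{3,4\}$, and let $\Gamma_0\subset\Gamma_1$ be the index two subgroup preserving each part. Stabilizers in $\Gamma_0$ are generated by reflections, so $P=X/\Gamma_0$ is a closed manifold. It is the 6-fold cover of $S^4$ whose sheets are the unordered pairs of sheets of $M_\rho$. The group $\Gamma_1/\Gamma_0$ acts on $P$ by the involution $\iota$ taking a pair to its complement.

The orbits of $\langle(12)\rangle$ on pairs are $\{12\}$, $\{34\}$, $\{13,23\}$, and $\{14,24\}$, none of which is preserved by $\iota$. The orbits of $\langle(12),(34)\rangle$ are $\{12\}$, $\{34\}$, and $\{13,14,23,24\}$. Thus $\iota$ has exactly one fixed point above each node and no others.

Write an affine function as $\ell=a+e$, with $a$ linear and $e\in\F_2$. Define $\chi_\ell\colon\Gamma_1\to\F_2$ to be $a(t_1+t_2)$ on $\Gamma_0$ and $a(t_1+t_2)+e$ on its complement. This is a homomorphism, because $t_1+t_2=t_3+t_4$. It vanishes on the reflections in $\Gamma_0$, so it defines a real line bundle $L_\ell$ over $P$ together with a lift of $\iota$. At the fixed point above a node $y$, the involution is represented by the product of the two local reflections. This product has the form $r_{13}(g)r_{24}(h)$ or $r_{14}(g)r_{23}(h)$, so it acts on the fiber by $(-1)^{\ell(\eps(y))}$.

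We now choose an equivariant section of $V=L_{\ell_1}\oplus\dots\oplus L_{\ell_4}$. Near each fixed point, $\iota$ is the map $-1$ on $\mathbb R^4$. If it also acts by $-1$ on the fiber of $V$, let the section be the identity in local coordinates. Otherwise, let it be a nonzero invariant constant. The action is free elsewhere, so the section extends equivariantly and transversely to zero. Its remaining zeros come in pairs. Therefore
\begin{equation}\label{euler}
\sum_y\prod_{i=1}^4\ell_i(\eps(y))=\Big\langle\prod_{i=1}^4w_1(L_{\ell_i}),[P]\Big\rangle.
\end{equation}

To evaluate the right side, let $Q$ be the 12-fold cover whose sheets are the ordered pairs of distinct sheets of $p\colon M_\rho\to S^4$. It has a 2-fold projection $q\colon Q\to P$ and two 3-fold projections $q_1,q_2\colon Q\to M_\rho$. View the linear part $a_i$ of $\ell_i$ as a class in $H^1(M_\rho;\F_2)$. Away from the branch set, the fiber of $L_{\ell_i}$ over a pair of points is the tensor product of the fibers over those points of the line bundle defined by $a_i$. Restriction to the complement of a codimension two set is injective on $H^1$, and so
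\[ w_1(L_{\ell_i})=q_*q_1^*a_i,\qquad q^*w_1(L_{\ell_i})=q_1^*a_i+q_2^*a_i. \]
The right side of \eqref{euler} is thus
\begin{equation}\label{expand}
\Big\langle q_1^*a_1\cdot\prod_{i=2}^4(q_1^*a_i+q_2^*a_i),[Q]\Big\rangle.
\end{equation}

Summing over the three sheets other than a given one shows that $(q_1)_*q_2^*v=p^*p_*v-v$. If $v$ has degree one, two, or three, then $p_*v=0$ because the base is $S^4$. If $v=1$, then $p_*v=4=0$. In all of these cases,
\[ \langle q_1^*u\cdot q_2^*v,[Q]\rangle=\langle uv,[M_\rho]\rangle \]
modulo two. Each of the eight terms in the expansion of \eqref{expand} is therefore $\langle a_1a_2a_3a_4,[M_\rho]\rangle$, and their sum is zero.
\end{proof}

The second proposition supplies surfaces of class zero with prescribed types.

\begin{proposition}\label{cube}
For all $e_0,e_1,\dots,e_5\in A$, there is a nodal surface of class zero with exactly 32 nodes, whose types are the elements $e_0+\sum_{i\in J}e_i$ for $J\subset\{1,\dots,5\}$.
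\end{proposition}

\begin{proof}
Conjugating a labeling by a diagonal matrix translates all types and preserves the class, so assume $e_0=0$. It is enough to construct the surface when $\pi$ is free on $x_1,\dots,x_5$ and $e_i=[x_i]$, since we can then push the labels forward to any group. The class will be zero because $H_4$ of a free group is zero.

Let $D$ be a disk with four marked points. Label a standard sequence of meridians of these points by
\[ r_{12}(1),\quad r_{12}(x_1),\quad r_{12}(x_1x_2),\quad r_{12}(x_2). \]
By \eqref{prod}, the product of these labels has first entry $x_1^{-1}(x_1x_2)x_2^{-1}=1$. So the holonomy of $\pd D$ has the form $U=\diag(1,u,1,1)$. Label a second disk $D'$ by
\[ r_{34}(1),\quad r_{34}(x_3),\quad r_{34}(x_3x_4),\quad r_{34}(x_4), \]
so that $\pd D'$ has holonomy of the form $U'=\diag(1,1,1,u')$.

In $D\times D'$, consider the four disks $\{\mathrm{pt}\}\times D'$ and the four disks $D\times\{\mathrm{pt}\}$ through the marked points. The labels of $D$ commute with those of $D'$, so they define a labeling of this surface. It has sixteen nodes, whose types are the sums $\sum_{i\in J}e_i$ for $J\subset\{1,2,3,4\}$. Attach a collar $S^3\times[0,1]$ to $D\times D'$ along $S^3\times\{0\}$, extend the surface as a product, and call the resulting ball $B$.

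Let $C=\pd D\times\pd D'$, and regard the labeling as a principal $W$-bundle over the complement of the surface. The wall $C\times(\frac12,1]$ misses the surface. Its holonomy is generated by $U$ and $U'$, both of which commute with $(13)$. We may therefore cut the bundle along the wall and reglue it by $(13)$. This adds to the surface a disjoint torus $C\times\{\frac12\}$ labeled $(13)$, and it changes nothing in $D\times D'$.

The wall separates $\pd B$ into the solid tori $D\times\pd D'$ and $\pd D\times D'$. Put the basepoint in the first. The holonomy of the first solid torus is generated by $U'$ and reflections $r_{12}(g)$. That of the second has now been conjugated by $(13)$, so it is generated by $U$ and reflections $r_{14}(h)$. It follows that the entire labeling of $\pd B$ commutes with
\[ E=\diag(1,1,x_5,1). \]

Double $B$, and conjugate the labeling of the second copy by $E$. The two labelings agree on the boundary, so we obtain a closed nodal surface. The sixteen nodes in the second copy have the types of those in the first, translated by $\det E=e_5$.
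\end{proof}

\begin{mainagain}
Every closed, connected, oriented, smooth 4-manifold is stably a simple 4-fold cover of $S^4$ branched over an embedded surface.
\end{mainagain}

\begin{proof}
Let $\pi=\pi_1(M)$. Take the cover of Theorem~\ref{pier}, composed if necessary with a reflection of $S^4$ so that it preserves orientation. Together with $c$, it determines a full nodal surface of class $c_*[M]$. Let $\nu\colon A\to\F_2$ count the nodes of each type modulo two.

Choose linear coordinates $z_1,\dots,z_k$ on $A$. For $J\subset\{1,\dots,k\}$, let $z_J=\prod_{j\in J}z_j$, and let $A_J$ be the span of the basis vectors indexed by $J$. The sum of $z_{J'}$ over $A_J$ is $1$ if $J=J'$ and $0$ otherwise. So the indicator functions of the $A_J$ form the basis dual to the monomials, and
\[ \nu=\sum_J\Big(\sum_y z_J(\eps(y))\Big)\mathbf 1_{A_J}. \]
(This is the usual duality of Reed--Muller codes.) By Proposition~\ref{parity}, the coefficient vanishes when $|J|\le4$. When $|J|\ge5$, the space $A_J$ is a disjoint union of 5-dimensional affine subspaces. Hence $\nu$ is a sum of indicator functions of such subspaces.

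For each subspace in this sum, take the split union with the corresponding surface from Proposition~\ref{cube}. The result is full, has class $c_*[M]$, and has an even number of nodes of every type. Lemma~\ref{cancel} removes all of the nodes, and Proposition~\ref{reduce} completes the proof.
\end{proof}

\section{Covers with three sheets}\label{threeproof}

Let $Y$ be the nerve of $\pi$, a simplicial set with one vertex whose realization is $B\pi$. A simplex of $\SP^nY=Y^n/S_n$ is an unordered $n$-tuple of simplices of $Y$, and adding the members of a tuple defines a chain map. The Dold--Thom isomorphism~\cite{DT} is the Hurewicz map followed by this summation, and the same description applies to $\Phi$.

To turn a map into $\SP^3Y$ into a branched cover, we will extend covers over cells.

\begin{lemma}\label{extend}
For $k\in\{2,3,4\}$, every connected simple cover of $S^{k-1}$ of degree at most three, branched over a submanifold, extends to a simple branched cover of $B^k$ by a manifold. The branch set is a finite set, a tangle, or a proper singular surface, respectively.
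\end{lemma}

\begin{proof}
For $k=2$, write the monodromy as a product of transpositions. For $k=3$, the L\"uroth--Clebsch normal form~\cite{BE2} groups the branch points into adjacent pairs with equal monodromy, so the cover extends over a trivial tangle. For $k=4$ and degree two, push a Seifert surface into the ball.

Now let $k=4$, with degree three. A bridge sphere $S$ for the branch link lifts to a Heegaard surface $\Sigma$, which bounds handlebodies $V$ and $V'$. We claim that there are handlebodies $V=V_0,V_1,\dots,V_m=V'$ bounded by $\Sigma$, with $m\geq1$ and each $V_i\cup V_{i+1}\cong S^3$. Consider the graph whose vertices are the handlebodies bounded by $\Sigma$ and whose edges are the pairs with union $S^3$. Each of Lickorish's generators of the mapping class group~\cite{Lic} twists about a meridian of one side of the standard splitting of $S^3$, so it fixes an endpoint of the corresponding edge. The group thus preserves the component of that edge. It acts transitively on vertices, so the graph is connected, proving the claim.

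By Hilden's theorem~\cite{Hil}, as stated in~\cite[Section 3.1]{BCKM}, the connected simple 3-fold cover $\Sigma\to S$ extends over any handlebody bounded by $\Sigma$ to a simple cover of a 3-ball branched over a trivial tangle. Cut $B^4$ into $m$ four-balls along $m-1$ three-balls bounded by $S$, and cover these three-balls by $V_1,\dots,V_{m-1}$. The boundary of each four-ball is now covered by $S^3$, and we finish by coning.
\end{proof}

\begin{proposition}\label{resolve}
Every class $z$ in the image of $\Phi$ is the class of a labeled surface of degree three. If $H=3H$, the surface can be chosen embedded.
\end{proposition}

\begin{proof}
By simplicial approximation, $z$ comes from a simplicial map $K\to\SP^3Y$, where $K$ is an ordered triangulation of $S^4$. Take three copies of each 4-simplex of $K$, and map them to the three simplices of $Y$ assigned to it. Across each tetrahedron, glue the copies by a bijection that matches equal faces in $Y$. We obtain a complex $Z$ with a map to $Y$ that carries its fundamental cycle $[Z]$ to $z$.

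Consider the cell structure on $S^4$ dual to $K$. The projection $Z\to S^4$ is an ordinary 3-fold cover over the dual 1-skeleton. Over any closed dual cell, $Z$ is a disjoint union of cones, with apexes above the center of the cell.

We build a branched cover $N\to S^4$ and a map $\varphi\colon N\to Z$ by induction over the dual skeleta. We require that $\varphi$ carry the part over each cell into the part over the same cell. Over the 1-skeleton, let $N=Z$ and let $\varphi$ be the identity. For a cell of dimension at least two, extend each component of the cover of its boundary by Lemma~\ref{extend}. At most one component has degree greater than one, so the extensions together form a simple cover. Each boundary component maps into a single cone of $Z$, so $\varphi$ extends as well.

The branch set meets the 2-cells in points and the 3-cells in arcs. Three arcs and three patches of surface meet at each such point, just as at a bridge point of a bridge trisection~\cite{MZ}. The pieces are locally unknotted there and along the arcs, so their union is locally flat apart from the cone points inside the 4-cells. Thus $N$ is a closed manifold.

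The coefficient of a 4-simplex in a 4-cycle of $Z$ can be found by taking successive boundaries along a flag of dual cells that ends at the vertex below its barycenter. These boundary maps commute with $\varphi$, which is the identity over the vertices. Hence $\varphi_*[N]=[Z]$, and the map $N\to Y$ gives a labeled surface $(F,\rho)$ of class $z$.

Suppose now that $H=3H$, and make $\rho$ full. The local group at each singular point lies in $wS_3w^{-1}$ for some $w\in W$. The matrix $\diag(g,g,g)$ centralizes $S_3$ and has determinant $3[g]$, so we may take $w\in G$. By Lemma~\ref{full}, we can choose tails for which all of the local groups lie in $S_3$.

Let $B$ be a regular neighborhood of the singular points and these tails. Then $B$ is a ball on which $\rho$ takes values in $S_3$. The complementary ball contains an embedded surface. Projecting its labels from $W$ to $S_3$ gives a labeling that still agrees with $\rho$ on $\pd B$. Replace $(B,F\cap B)$ with a mirror copy of this $S_3$-labeled surface. The result is embedded, and it has class $z$ by Lemma~\ref{replace}.
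\end{proof}

For the next proposition we need a consequence of the d\'ecalage theorem of Quillen and Illusie~\cite[I.4.3.2.1]{Ill}. Let $R$ be a commutative ring, and let $C$ be a simplicial $R$-module that is free in each degree, with $H_0(C)=0$. Then
\begin{equation}\label{decalage}
H_i(\Sym^n_RC)=0\ \text{ for } i<n,\qquad H_n(\Sym^n_RC)\cong\Lambda^n_RH_1(C).
\end{equation}

\begin{proposition}\label{onto}
If $H$ can be generated by three elements, then $\Phi$ is surjective.
\end{proposition}

\begin{proof}
Let $R=\Z[H]$, with augmentation ideal $I$. Let $\widetilde Y$ be the universal abelian cover of $Y$, and let $C$ be its simplicial module of chains modulo those on the preimage of the vertex. Then $C$ is free over $R$ in each degree and zero in degree zero. The module $\mathcal A=H_1(C)$ is finitely generated because $\pi$ is, and $\mathcal A/I\mathcal A\cong H$.

For $n\ge2$ we have $\pi_1(\SP^nY)=H$. The universal cover $Y_n$ of $\SP^nY$ is the quotient of $\widetilde Y^n$ by $S_n$ and the kernel of the sum map $H^n\to H$. Its simplicial chains form the $n$-th symmetric power over $R$ of the chains of $\widetilde Y$. The chains of $Y_{n-1}$ are spanned by the monomials that involve the basepoint. So the relative chains of $(Y_n,Y_{n-1})$ are $\Sym_R^nC$.

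By \eqref{decalage}, $H_i(Y_\infty,Y_3)=0$ for $i\le3$, and $\mathcal B=H_4(Y_\infty,Y_3)$ is a quotient of $\Lambda^4_R\mathcal A$. The relative Hurewicz theorem now gives an exact sequence of $R$-modules
\[ \pi_4(\SP^3Y)\longrightarrow\pi_4(\SP^\infty Y)\longrightarrow\mathcal B. \]
The module $\mathcal B$ is finitely generated, and $\mathcal B/I\mathcal B$ is a quotient of $\Lambda^4H=0$. By Nakayama's lemma, some $\lambda\in I$ acts on $\mathcal B$ as the identity. On the other hand, $\SP^\infty Y$ is a connected H-space, so its fundamental group acts trivially on its homotopy groups, and $\lambda$ annihilates $\pi_4(\SP^\infty Y)$. The second map in the sequence is therefore zero.
\end{proof}

\begin{threeagain}
The manifold $M$ is stably a 3-fold branched cover of $S^4$ if and only if $c_*[M]$ lies in the image of $\Phi$. This holds whenever $H_1(M;\Z)$ can be generated by three elements. When it holds, the covers can be chosen simple and branched over singular surfaces, which can be chosen embedded if $H_1(M;\F_3)=0$.
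\end{threeagain}

\begin{proof}
Suppose that some $M_{m,n}$ is a 3-fold branched cover. Sending a point of $S^4$ to its fiber, counted with multiplicity, gives a map $S^4\to\SP^3M_{m,n}$ whose summation is the fundamental cycle, up to sign. Composing with the classifying map shows that $c_*[M]$ lies in the image of $\Phi$. The converse and the assertions about the branch set follow from Propositions~\ref{resolve} and~\ref{reduce}. The assertion about three generators is Proposition~\ref{onto}.
\end{proof}

\section{The examples $T$ and $T_p$}\label{examples}

We end with two examples. For the 4-torus $T$, the space of types is $A=\F_2^4$. The indicator function of any point of $A$ is a product of four affine functions. By Proposition~\ref{parity}, every simple 4-fold cover $T\to S^4$ branched over a surface with nodes has an even number of nodes of each of the sixteen types. So Lemma~\ref{cancel} removes them all, and the surfaces of Proposition~\ref{cube} are not needed. Combined with the cup length bound of~\cite{BE}, this shows that the least stable degree of $T$ is four, whether or not the branch set is required to be embedded.

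Next, let $p\geq5$ be prime, and let $T_p$ be obtained from $T$ by surgery on loops representing the $p$-th powers of the four standard generators. Then $\pi_1(T_p)=(\Z/p)^4$ and $b_1(T_p)=0$. The map $T\to B(\Z/p)^4$ extends over the trace of the surgeries. Hence $T_p$ and all of its stabilizations carry four classes $\alpha,\beta,\gamma,\delta$ in $H^1(\,\cdot\,;\F_p)$ with nonzero product. The following mod $p$ form of the argument of Berstein and Edmonds (compare~\cite{Gug}) shows that none of these manifolds is a 3-fold branched cover of $S^4$.

Suppose that $M$ is such a cover, and let $X$ be the completion of the associated principal $S_3$-cover. For a class $v$ on $M$, let $v_1,v_2,v_3$ be its pullbacks under the three projections $X\to M$. If $v$ has degree one, two, or three, then its transfer to $S^4$ vanishes, and so $v_1+v_2+v_3=0$. By symmetry,
\[ \langle u_1v_2,[X]\rangle=-\tfrac12\langle u_1v_1,[X]\rangle \]
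for $u$ of complementary degree. Put $\kappa=\langle(\alpha\beta\gamma\delta)_i,[X]\rangle$, which equals $2\langle\alpha\beta\gamma\delta,[M]\rangle$ for each $i$. We have
\[ (\alpha\beta\gamma\delta)_3=(\alpha_1+\alpha_2)(\beta_1+\beta_2)(\gamma_1+\gamma_2)(\delta_1+\delta_2). \]
The right side has two unmixed terms and fourteen mixed terms, so $\kappa=2\kappa-7\kappa$. Thus $6\kappa=0$, which forces $\alpha\beta\gamma\delta=0$.

It follows from Theorem~\ref{main} that the least stable degree of $T_p$ is also four. One further surgery, killing one of the four generators, produces a manifold to which Theorem~\ref{three} applies, and three sheets then suffice stably.

\end{document}
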